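# A Temperature Window for Roaming: Chesnavich's Model and the Geometry of the Isokinetic Thermostat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Chesnavich's model of an ion-molecule reaction exhibits roaming under the isokinetic thermostat at every temperature from 168 K to 670 K. The hydrogen atom can make any number of excursions before it dissociates, each with any prescribed, sufficiently large number of half-turns. We also prove that roaming is impossible below 10 K and above 7200 K. A change of temperature on a fixed potential energy surface is therefore not a rescaling of time.

## I. Introduction

Roaming was first recognised in the photodissociation of formaldehyde, where a hydrogen atom that has nearly escaped travels around the remaining fragment and then reacts with it [1]. It has since been found in many reactions and explained in terms of unstable periodic orbits and their invariant manifolds [2].

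Much of this explanation was developed on Chesnavich's model [3] for CH$_4^+\rightleftharpoons$ CH$_3^+$ + H at constant total energy [4–6]. Recent work modifies the angular potential and adds a third degree of freedom [7]. In all of these studies the roaming trajectories are found numerically.

Krajňák, Ezra and Wiggins [8,9] studied the model at constant kinetic energy. At one value of the kinetic energy, corresponding to 503 K, they detected roaming with escape times and Lagrangian descriptors. They inferred from these computations that rotations and returns can be combined arbitrarily. They also stated that only two periodic orbits have period $2\pi$ in the angle, and that changing the temperature amounts to scaling time.

The aim of this article is to prove that roaming occurs and to determine how it depends on temperature. For a range of temperatures containing that of Refs. [8,9], we construct roaming trajectories with prescribed itineraries and show that the topological entropy is positive. We find a third rotating periodic orbit, which restores the definition of roaming used at constant total energy. At low temperature we show that all of this structure disappears, apart from the outer orbit. To our knowledge, the existence of roaming has not previously been proved for either version of the model.

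Several of our tools are classical. Isokinetic motion was identified with geodesic motion by Dettmann and Morriss [10]. Finding homoclinic orbits by reversibility follows Devaney [11]. Replacing transversality by analyticity and topological crossing follows Churchill and Rod, and Burns and Weiss [12]. Coding trajectories by the lengths of their excursions follows Moser [13]. Our contribution is to make these tools work for Chesnavich's potential with its original parameters, and to find the obstruction at low temperature. No trajectory is integrated numerically. All decimal constants come from evaluating elementary functions.

In Sec. II we relate the thermostat to temperature. In Sec. III we describe the model, define roaming and state the results. Sec. IV contains the proofs, and Sec. V lists what remains open.

## II. The Isokinetic Thermostat and Temperature

### A. Thermostatted Hamiltonian

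Let $T(q,p)$ be a kinetic energy quadratic in the momenta. The isokinetic Hamiltonian [8,10] is

$$\mathcal K(q,\pi)=e^{\Phi}T(q,\pi)-e^{-\Phi}T_0^2,\qquad \pi=e^{-\Phi}p .$$

On $\mathcal K=0$ we have $T(q,p)=T_0^2$, and Hamilton's equations become

$$\dot q=\frac{\partial T}{\partial p},\qquad \dot p=-\frac{\partial T}{\partial q}-2T_0^2\frac{\partial\Phi}{\partial q}+\dot\Phi\,p. \tag{1}$$

This level set can also be written $e^{2\Phi}T(q,\pi)=T_0^2$. Its trajectories are therefore reparametrised geodesics of $e^{-2\Phi}g_0$, where $g_0$ is the kinetic energy metric.

### B. Temperature and time scaling

The last term in (1) is the constraint force. The applied force comes from a given potential $U$ exactly when, up to a constant,

$$\Phi=\beta U,\qquad \beta=\frac1{2T_0^2}.$$

For two degrees of freedom the invariant density in configuration space is then $e^{-\beta U}$. With $U$ in kcal/mol, the temperature is $503.2/\beta$ K. References [8,9] treat $\beta=1$.

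The scaling argument of Ref. [8] varies $T_0$ at fixed $\Phi$. By (1), this rescales the physical potential together with the kinetic energy. When $U$ is held fixed, $\beta$ remains as a parameter.

## III. Chesnavich's Model and Roaming

### A. Model Hamiltonian

We use the parameters of Refs. [3,8], with $a=1$ and lengths in Å:

$$H=\frac{1}{2\mu}\Big(p_r^2+\frac{p_\theta^2}{h^2}\Big)+U,\qquad U=W(r)+V(r)\sin^2\theta,\qquad h=\frac r{\sqrt{1+\kappa r^2}} .$$

Here $\kappa=\mu/I_{CH_3}=0.397937$, so $h$ is increasing and concave with $h<1.5853$. To the digits shown,

$$W=95.3723\,e^{-6.7(r-1.1)}-118.167\,r^{-6}-110.788\,r^{-4},\qquad V=55\,e^{-(r-1.1)^2}.$$

The wells lie on the *well axes* $\theta=0,\pi$. Two local maxima lie at $r=1.63$ on the *hill axes* $\theta=\pm\pi/2$. We put $\varphi=\theta-\pi/2$ and write $U_0=W+V$ for the potential on a hill axis. The system is invariant under time reversal and under reflection in every axis.

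| $r$ | $W$ | $V$ | $h$ |
|---|---|---|---|
| 2.4 | −3.9419 | 10.1486 | 1.3227 |
| 2.5 | −3.3121 | 7.7472 | 1.3388 |
| 2.8 | −2.0466 | 3.0567 | 1.3795 |
| 3.0 | −1.5296 | 1.4879 | 1.4016 |
| 3.2 | −1.1665 | 0.6685 | 1.4205 |
| 3.4 | −0.9055 | 0.2773 | 1.4367 |
| 3.5 | −0.8026 | 0.1733 | 1.4440 |
| 4.0 | −0.4616 | 0.01224 | 1.4737 |

*Table I. Values used in the estimates.*

We record some bounds, with primes denoting $d/dr$. We have $r^5W'=443.15+B/r^2$, where $B=709.00-638.99\,r^7e^{-6.7(r-1.1)}$. The function $B$ increases for $r\ge1.6$ and exceeds $107,\ 238,\ 512,\ 704$ at $r=1.6,\ 1.7,\ 2,\ 3$. Hence

$$r^5W'\ge\begin{cases}443,& r\ge1.6,\\ 480,&1.6\le r\le4,\\ 487,&3\le r\le4,\end{cases}\qquad W'\le\omega:=\frac{443.16}{r^{5}}+\frac{709.01}{r^{7}}. \tag{2}$$

The logarithm of $r^5|V'|$ has second derivative below $-2$. At $r=2.5$ its slope is $-0.086$, and $r^5|V'|=2118.4$. So $r^5|V'|$ decreases beyond $2.5$, and

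$$r^5|V'|\le2125\ \ (r\ge1.6),\qquad r^5|V'|\le437\ \ (r\ge3.5),\qquad r^5|V'|\le73\ \ (r\ge4). \tag{3}$$

For $r\ge3.2$ the logarithmic derivative of $r^5W'$ exceeds $-0.1$, while that of $r^5|V'|$ is below $-2$. Thus $W'/|V'|$ increases. It equals $0.870$ at $r=3.4$ and $1.147$ at $r=3.5$. So $U_0$ has a single critical point in $r\ge3.2$, a minimum in $[3.4,3.5]$, and $U_0'<0.2$ on that interval. Table I then gives

$$-0.65\le U_0\le-0.449\ \text{ on }[3.2,4],\qquad U_0\le-0.628\ \text{ on }[3.4,3.5],\qquad -0.63\le U_0<0\ \text{ for }r\ge3.5. \tag{4}$$

### B. Roaming and its dependence on temperature

We call $r\le1.6$ the *core*. It contains both potential minima. We call $r\ge4$ the *flat region*. A trajectory *dissociates* if $r\to\infty$.

A trajectory *roams $k$ times*, with $k\ge1$, if it leaves the core, crosses $r=4$ exactly $2k+1$ times without returning to the core, and dissociates.

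References [4,5] instead count crossings of a middle periodic orbit $\Gamma^a$, which lies between an inner orbit $\Gamma^i$ and an outer orbit $\Gamma^o$. The trajectories we construct roam in both senses.

**Theorem.** *Let $3/4\le\beta\le3$, which covers the temperatures from 168 K to 670 K.*

*(a) There are three disjoint, nested periodic orbits $\Gamma^i,\Gamma^a,\Gamma^o$, each encircling the core once.*

*(b) For every small $\varepsilon>0$ there is an $N$ with the following property. For any $k\ge1$ and any integers $n_1,\dots,n_k\ge N$, a nonempty open set of trajectories roams $k$ times, with the $j$-th closest approach to the core within $\varepsilon$ of the angle*
$$\theta=\tfrac\pi2+\pi(n_1+\dots+n_j).$$
*After their last crossing of $\Gamma^i$, these trajectories cross $\Gamma^a$ at least $2k+1$ times.*

*(c) Every bi-infinite sequence of integers $n_j\ge N$ is realised in the same way by a bounded trajectory that never enters the core. Periodic sequences are realised by periodic orbits. The flow has a compact invariant set of positive topological entropy outside the core.*

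*At lower and higher temperatures the following hold.*

*(d) If $\beta\ge50$, in particular below 10 K, every trajectory that crosses $r=4$ inwards reaches the core before it can return to $r=4$. There is no roaming, and $\Gamma^o$ is the only bounded trajectory that stays outside the core for all time.*

*(e) If $0<\beta\le0.07$, in particular above 7200 K, every trajectory that crosses $r=4$ outwards dissociates without turning back. There is no roaming.*

Here the two orientations of a periodic orbit are counted as one orbit.

## IV. Isokinetic Chesnavich Model

### A. Equations of motion and the outer periodic orbit

Trajectories are geodesics of $g=e^{-2\beta U}g_0$, where $g_0=dr^2+h^2d\varphi^2$. The metric $g$ is analytic. It is complete on $r>0$, since $U\to-\infty$ like $-r^{-6}$ at the origin.

From now on a dot denotes differentiation with respect to $g_0$-arclength, which is proportional to time. If $\psi$ is the angle from the outward radial direction to the velocity, then

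$$\dot r=\cos\psi,\qquad \dot\varphi=\frac{\sin\psi}h,\qquad \dot\psi=F\sin\psi+b\cos\psi, \tag{5}$$

where

$$F=\beta\big(W'-|V'|\cos^2\varphi\big)-c,\qquad b=\frac{\beta V}{h}\sin2\varphi,\qquad c=\frac{h'}h=\frac1{r(1+\kappa r^2)}.$$

At a turning point, where $\dot r=0$, we have $\ddot r=-F$. Turning points are thus strict maxima of $r$ where $F>0$ and strict minima where $F<0$. Also, $r$ cannot converge while the trajectory stays in a compact set on which $F\neq0$, because a limiting trajectory would have constant $r$.

Put $f=he^{-\beta U}$, $f_0=he^{-\beta U_0}$ and $\bar f=he^{-\beta W}$, so that $f_0\le f\le\bar f$. The momentum $J=f\sin\psi$ satisfies

$$\dot J=\beta e^{-\beta U}V\sin2\varphi. \tag{6}$$

If $J>0$ in the *quadrant* $0\le\varphi\le\pi/2$, then $J$ and $\varphi$ increase until the trajectory leaves the quadrant. Meanwhile $\dot\varphi=J/(hf)$ has a positive lower bound as long as $r\ge1.6$.

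Let $\beta\ge3/4$, $R_-=12\sqrt\beta$ and $R_+=14\sqrt\beta$. The function $r^5c$ increases and lies between $2.512r^2-6.32$ and $2.513r^2$. It is below $15$ at $r=2.8$ and equals $34.75$ at $r=4$. Also $r^5|V'|<450$ at $r=1.6$. Together with (2) and (3), these facts give

$$\begin{aligned}
&F>0 &&\text{for } r=1.6\text{ and for }3.5\le r\le R_-,\\
&F>0 &&\text{for } \sin^2\theta\le\tfrac16,\quad 1.6\le r\le4,\\
&F>0 &&\text{for } \sin^2\theta\le0.21,\quad 1.6\le r\le2.8,\\
&F<0 &&\text{for } r\ge R_+ .
\end{aligned} \tag{7}$$

In particular, the annulus $A=\{4\le r\le R_+\}$ has strictly convex boundary. A trajectory that leaves it through $r=R_+$ dissociates.

We next show that $A$ is negatively curved. The curvature of $g$ has the sign of

$$\beta\big(U_{rr}+cU_r+h^{-2}U_{\theta\theta}\big)+\frac{3\kappa}{(1+\kappa r^2)^2}. \tag{8}$$

For $r\ge4$ we have $rc\le0.136$, so $r^6(W''+cW')\le-2155$. The function $r^6(V''+2V/h^2)$ decreases, and it is below $1640$ at $r=4$ and below $13$ at $r=5$. The last term of (8) is at most $7.54r^{-4}$. Hence $r^6$ times (8) is at most $-515\beta+189$ on $[4,5]$, and at most $(-2142+1478)\beta$ on $[5,R_+]$. Both bounds are negative.

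The universal cover of $A$ is therefore a complete, simply connected strip with convex boundary and curvature below a negative constant. We use the following standard consequences [14].

- Two points of the strip are joined by a unique geodesic, which depends continuously on them. The distance to a geodesic is convex along any other geodesic.
- Exactly one geodesic, $\Gamma^o$, stays in $A$ for all time. It is closed and hyperbolic.
- From each point exactly two geodesics stay in $A$ in forward time, one for each sense of rotation. They converge to $\Gamma^o$. They are the limits, locally uniformly in the initial point, of segments whose far end tends to $\varphi=\pm\infty$.

At the innermost point of $\Gamma^o$ we have $F\le0$, so $\Gamma^o$ lies in $r>R_-$.

Let $\psi^s(\varphi)$ be the direction at $(4,\varphi)$ of the geodesic that converges to $\Gamma^o$ with $\varphi\to+\infty$. It is $\pi$-periodic. It is also analytic, because the stable manifold is analytic and stable Jacobi fields have no zeros in negative curvature.

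Geodesics in the strip cannot meet twice. Hence directions between the two asymptotic ones dissociate, and all other directions return to $r=4$. For the same reason, a trajectory that crosses $\Gamma^o$ outwards dissociates.

### B. Escape, return, capture and reflection

In Secs. IV B–E we assume $3/4\le\beta\le3$. We first establish four statements about individual trajectories. On outgoing segments we write $z=\sin\psi$, so that $z'=Fz+b\cos\psi$.

**Escape.** *An outgoing trajectory dissociates without turning if $z=0$ at some $r\ge3.5$, or if $\bar f|z|\le1.41$ at some $r\ge4$.*

Since $F\le-\bar f'/\bar f$, we have $(\bar f|z|)'\le\beta Ve^{-\beta W}$. The increase of $\bar f|z|$ beyond $r$ is therefore at most

$$\beta e^{-\beta W(r)}\frac{V(r)}{2(r-1.1)} .$$

This is below $1.21$ for $r\ge3.5$ and below $0.03$ for $r\ge4$. In both cases $\bar f|z|\le1.44$ from then on. Since $\bar f\ge1.444$, the radial velocity stays bounded away from zero.

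**Return.** *A trajectory with $0.8\le\psi\le\pi/2$ at $r=3.5$ turns back before it reaches $R_-$.*

For $z\ge0$ we have $(f_0z)'\ge-\beta Ve^{-\beta U_0}$. By (4), as long as $r$ increases,

$$f_0z\ge1.444\sin(0.8)\,e^{0.629\beta}-0.0362\,\beta e^{0.63\beta}\ge e^{0.629\beta}(1.035-0.037\beta)>1.61 .$$

On the other hand $\beta|W(R_-)|\le112\beta R_-^{-4}<0.0073$, so $f_0(R_-)<1.6$. As $z\le1$, the trajectory cannot reach $R_-$ without turning.

**Capture.** *A trajectory that crosses $r=3.5$ on a well axis, within $0.8$ of the inward radial direction, reaches the core with $\dot r<0$ throughout.*

Put $\chi=\pi-\psi$ and use $\rho=-r$ as the independent variable. Then

$$\frac{d\theta}{d\rho}=\frac{\tan\chi}h,\qquad \frac{d\chi}{d\rho}=-F\tan\chi-\frac{\beta V}h\sin2\theta. \tag{9}$$

It follows that $E=\sin^2\theta-\ln(\cos\chi)/(\beta V)$ satisfies

$$\frac{dE}{d\rho}=-\frac{F\tan^2\chi}{\beta V}+\frac{|V'|\ln\cos\chi}{\beta V^2}\le0\qquad\text{where }F\ge0 .$$

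By symmetry we may start with $\theta=0$ and $\chi\ge0$. As long as $\chi\ge0$ and $\sin^2\theta\le1/6$, Eq. (9) shows that neither $\chi$ nor $he^{-\beta(W+V/6)}\sin\chi$ increases. Table I then gives $\tan\chi\le1.03,\ 0.74,\ 0.59$ at $r=3.5,\ 3.2,\ 3$, and $-\ln\cos\chi\le0.1$ at $r=2.8$. Down to $r=2.8$ we thus have

$$\theta\le\frac{0.3\cdot1.03}{1.42}+\frac{0.2\cdot0.74}{1.40}+\frac{0.2\cdot0.59}{1.379}<0.41,\qquad \sin^2\theta<0.159<\tfrac16 .$$

If $\chi$ vanishes on the way, then $E<1/6$ at that moment. Otherwise $E<0.159+0.044<0.21$ at $r=2.8$. In either case (7) and the monotonicity of $E$ keep the trajectory in a sector where $F>0$. So $\dot r<0$ until it reaches the core.

**Reflection.** *The trajectory with initial condition $(r,\varphi,\psi)=(2.4,\,0,\,\pi/2)$ dissociates with $\dot r>0$ throughout. It has $\varphi<\pi/2$ at $r=4$.*

We first follow it to $r=3.2$, assuming $\varphi\le0.21/\beta$ and recovering this bound strictly. The assumption gives $\cos^2\varphi\ge0.92$. Hence $-F\ge\beta P$, where $P=0.92|V'|-\omega$.

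The ratio $\omega/|V'|$ is convex, and $P>0$ at $r=2.4$ and $r=3.2$. So $hP$ and $hP/(2V)$ are positive and log-concave on $[2.4,3.2]$, and their minima on any subinterval occur at its ends. We have

$$hP\ge22,\ 19,\ 8.9,\ 1.49\qquad\text{at}\qquad r=2.4,\ 2.5,\ 2.8,\ 3.2,$$

and $hP/(2V)>1.115$ at $r=2.4$ and $r=3.2$. Consequently $F<0$, $r$ increases, and $b\le0.9\,\varphi|F|$.

Let $\sigma=\arctan(0.9\varphi)$ and $\eta=\max(\psi-\sigma,0)$. Since $\sigma$ increases, (5) gives

$$\dot\eta\le-|F|\frac{\sin\eta}{\cos\sigma},\qquad h\dot\varphi\le\dot r\tan\sigma+\frac{\sin\eta}{\cos\sigma}\le0.9\,\varphi\,\dot r-\frac{\dot\eta}{|F|}. \tag{10}$$

Because $\cos\eta\ge\dot r$, the first inequality implies

$$\sin\eta\le\exp\Big(-\beta\int_{2.4}^r\big(0.92|V'|-W'\big)\,dr\Big).$$

The integral exceeds $1.57,\ 4.6,\ 5.9$ at $r=2.5,\ 2.8,\ 3.2$. At these radii $\eta\le0.32,\ 0.032,\ 0.01/\beta$ respectively. Gronwall's inequality applied to the second part of (10) yields

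$$\beta\varphi\le e^{0.72/1.32}\Big(\frac{\pi/2-0.32}{19}+\frac{0.288}{8.9}+\frac{0.032}{1.49}\Big)<0.208 .$$

This confirms the assumption. It also shows that $\psi\le\sigma+\eta\le0.2/\beta$ at $r=3.2$.

On $[3.2,4]$ we argue in the same way, now assuming $\tan\psi\le0.8/\beta$. Then

$$\beta\varphi\le m(r):=0.21+0.57(r-3.2),$$

so $\varphi<0.89$. From $V\le0.669\,e^{-4.2(r-3.2)}$ we obtain $\int_{3.2}^\infty Vm\,dr\le0.0551$. Integration by parts then gives $\int_{3.2}^\infty|V'|m^2dr\le0.093$. By (5),

$$(f_0z)'\le\beta|V'|\varphi^2f_0z+2\beta V\varphi\,e^{-\beta U_0}.$$

Using (4), we find $f_0\ge1.42\,e^{0.449\beta}$ and

$$f_0z\le\Theta(\beta):=e^{0.093/\beta}\big(0.285\,\beta^{-1}e^{0.5\beta}+0.111\,e^{0.65\beta}\big).$$

The functions $\Theta$, $\Theta e^{-0.449\beta}$ and $\beta\Theta e^{-0.449\beta}$ are convex on $[3/4,3]$. Their values at the two ends give

$$f_0z\le1.25,\qquad z\le0.42,\qquad \beta z\le0.69 .$$

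Hence $\tan\psi<0.77/\beta$, which confirms the assumption. At $r=4$ we have $\bar fz\le1.25\,e^{3V(4)}<1.3$, and the escape criterion applies.

### C. Connecting orbits and the middle and inner periodic orbits

In this section we find one trajectory from the core to $\Gamma^o$ and one from $\Gamma^o$ to itself. We then deduce part (a).

Consider two families of initial conditions $(r,\varphi,\psi)$:

$$\text{well family: }\ (3.5,\,-\tfrac\pi2,\,t),\ \ 0\le t\le0.8;\qquad\quad \text{hill family: }\ (t,\,0,\,\tfrac\pi2),\ \ 2.4\le t\le3.5 .$$

Call $t$ *admissible* if $\dot r>0$ after the start, up to and including $r=4$. In the hill family we also require $F<0$ at the start and $\varphi<\pi/2$ at $r=3.5$. These are open conditions.

For admissible $t$, let $x$ and $\psi^+$ be the values of $\varphi$ and $\psi$ at $r=4$. Define the analytic function

$$\xi=\psi^+-\psi^s(x). \tag{11}$$

We show that *in each family $\xi$ has an isolated zero at which it changes sign.*

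The left endpoint $t_0$ is admissible with $\xi<0$. In the well family it gives a radial trajectory, and in the hill family it gives the reflected trajectory above. Let $t_*$ be the supremum of those $t$ for which all of $[t_0,t]$ is admissible with $\xi\le0$.

For $t<t_*$, either $z$ vanishes in $3.5\le r\le4$, or $0<\psi^+\le\psi^s$. In both cases the trajectory goes on to $R_-$, and by (7) it does so without turning. The return criterion then gives $\psi<0.8$ at $r=3.5$.

By continuity, the trajectory for $t_*$ crosses $r=3.5$ with $\psi\le0.8$. It has no turning point between there and $R_-$, since a nondegenerate maximum would persist for nearby $t$. For the well family this shows that $t_*$ is admissible and that $t_*<0.8$.

In the hill family $t_*<3.5$ by (7). By (6) the times taken to reach $r=3.5$ are bounded, which justifies the limit just taken. Up to that radius the limiting trajectory has $\dot r\ge0$ and $\varphi\le\pi/2$. Three degeneracies must be excluded.

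- If $F=0$ at the start, then $\ddot r=-\beta|V'|s^2/h^2+O(s^3)$ in the arclength $s$. This contradicts $\dot r\ge0$.
- A later zero of $\dot r$ would have $\ddot r=0$ and $0<\varphi<\pi/2$. Then $d^3r/ds^3=-\beta|V'|\sin(2\varphi)/h<0$, which again contradicts $\dot r\ge0$.
- If $\varphi=\pi/2$ at $r=3.5$, the capture criterion applies to the reversed trajectory. It would reach the core without turning, whereas it turns at $r=t_*$.

Thus $t_*$ is admissible in both families. By its definition, $\xi(t_*)=0$, $\xi\le0$ to the left of $t_*$, and $\xi$ takes positive values arbitrarily close to $t_*$ on the right. Since $\xi$ is analytic and $\xi(t_0)<0$, the claim follows.

Denote the two zeros by $\alpha_*$ and $r_*$. By the capture criterion, every member of the well family comes directly from the core. So $\alpha_*$ gives a trajectory $\gamma_c$ from the core to $\Gamma^o$. By reflection symmetry, $r_*$ gives a trajectory $\gamma_h$ homoclinic to $\Gamma^o$.

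We need one more estimate. On $6\le r\le R_-$ we have $\bar f<2.07$. A monotone passage through this zone with $\bar f\sin\psi\ge1.41$ has $|\tan\psi|>0.9$. It therefore sweeps an angle greater than $0.9\cdot4.3/1.5853>\pi/2$. This has two consequences.

- The escape criterion forces $\bar fz>1.41$ on the outgoing part of $\gamma_h$ in $4\le r\le R_-$. So $\gamma_h$ meets $\varphi=\pi/2$ at a radius below $R_-$, with $\dot r>0$. By (7) it never returns to that radius.
- The trajectory starting at $(R_-,0,\pi/2)$ moves inwards with $J\ge f_0(R_-)>1.41$. So it meets $\varphi=\pi/2$ at $r>6$, with $\dot r<0$.

For $t\in[r_*,R_-]$, follow the trajectory from $(t,0,\pi/2)$ until it meets $\varphi=\pi/2$ or $r=1.6$. By (6) and (7) this happens in finite time and transversally. The final value of $\dot r$ is therefore continuous in $t$. It is positive at $r_*$ and negative at $R_-$, so it vanishes for some $t$ between them.

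For this $t$ the trajectory ends on $\varphi=\pi/2$, because $\dot r<0$ on entering the core. It meets two adjacent axes at right angles, and reflection closes it to a periodic orbit $\Gamma^a$. This orbit is a graph $r=\rho_a(\varphi)$ with $r_*<\rho_a(0)<R_-$. It lies inside $\Gamma^o$, since it does not dissociate.

Write the part $|\varphi|\le\pi/2$ of $\gamma_h$ as $r=\rho_h(\varphi)$, and extend $\rho_h$ with period $\pi$. Consider the annulus

$$\Omega=\{1.6\le r\le\min(\rho_h,\rho_a)\}.$$

Its inner boundary is strictly convex by (7). Its outer boundary consists of geodesic arcs that meet at interior angles less than $\pi$. A shortest closed curve going once around $\Omega$ is therefore a simple closed geodesic, which we call $\Gamma^i$. It cannot touch the boundary, since every geodesic that does so leaves $\Omega$.

This proves (a). Note that $\Gamma^i$ is disjoint from $\gamma_h$ and from the rotation of $\gamma_h$ by $\pi$.

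### D. Crossing of the invariant manifolds

We now show that the stable and unstable manifolds of $\Gamma^o$ cross along $\gamma_h$, in the sense of Brouwer degree.

For $w=(r,\varphi)$ near $w_*=(r_*,0)$, launch a trajectory from $w$ with $\psi=\pi/2$. Define $x(w)$, $\psi^+(w)$ and $\xi(w)$ as in (11). The past of this trajectory is the mirror image of the future of $\bar w=(r,-\varphi)$. Homoclinic trajectories near $\gamma_h$ are therefore given by the zeros of

$$\Xi(w)=\big(\xi(w),\,\xi(\bar w)\big).$$

*The zero $w_*$ is isolated.* Suppose it is not. Consider the trajectories that leave $\Gamma^o$ inwards with $\varphi$ increasing. Label each by the angle $y\in S^1$ at which it first meets $r=4$. Let $S$ be the interior of the set of homoclinic labels.

Near a homoclinic label, the last crossing of $r=4$ continues analytically, and $\psi-\psi^s$ at that crossing is an analytic function of $y$. If its zeros accumulate at the label, it vanishes identically nearby. Our supposition thus puts the label of $\gamma_h$ in $S$.

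On a component of $S$, let $X(y)$ be the angle of the last crossing, and let $L(y)$ be the $g$-length between the first and last crossings. The map $X$ into $S^1$ is continuous and injective, so its total variation is at most $2\pi$. The first variation of length gives

$$dL=J_{\rm out}\,dX-J_{\rm in}\,dy,\qquad |J_{\rm in}|,\ |J_{\rm out}|\le\bar f(4).$$

Hence $X$ and $L$ have finite limits at any endpoint of the component. Since $g$ is complete, the endpoint is itself a homoclinic label, and by analyticity it belongs to $S$. So there are no endpoints, and $S=S^1$.

We thus have a continuous circle of homoclinic geodesics whose tails converge uniformly to $\Gamma^o$. The set of those that meet $\Gamma^i$ is closed. It is also open, because distinct geodesics intersect transversally. It does not contain $\gamma_h$. It does contain the reflected time reversal of $\gamma_c$, which runs from $\Gamma^o$ to the core. This contradicts the connectedness of $S^1$.

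*The degree of $\Xi$ on a small disc $D$ centred at $w_*$ is odd.* Consider the equivalent map

$$w\mapsto\big(\xi(w)+\xi(\bar w),\ \xi(w)-\xi(\bar w)\big).$$

At the two points of $\partial D$ with $\varphi=0$ it points in opposite directions along the first axis, because $\xi$ changes sign at $r_*$. Its argument therefore changes by an odd multiple of $\pi$ along one half of $\partial D$. By symmetry it changes by the same amount along the other half. The winding number is odd.

### E. Classification of trajectories and roaming

We prove (b) and (c) by joining reflections near $\gamma_h$ with long excursions in $A$.

For $y>x$, let $\Psi(x,y)$ be the initial direction of the geodesic in the strip from $(4,x)$ to $(4,y)$. By Sec. IV A and periodicity,

$$\Psi(x,y)-\psi^s(x)\to0\qquad\text{uniformly as }y-x\to\infty. \tag{12}$$

Fix a small interval $I$ about $\alpha_*$ and a small disc $D$ about $w_*$, of radius below $\varepsilon$. Choose $0<\delta<\min\psi^s$ such that $|\xi|\ge\delta$ on $\partial I$ and $\|\Xi\|_\infty\ge\delta$ on $\partial D$.

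The unknowns are a member $w_0\in I$ of the well family and points $w_1,\dots,w_k\in D$. The segment through $w_j$ is to be rotated by $\pi(n_1+\dots+n_j)$. We connect the end of each segment to the beginning of the next by the geodesic in the strip. By symmetry, the resulting curve has no corners if and only if, for $j=1,\dots,k$,

$$\begin{aligned}
\psi^+(w_{j-1})&=\Psi\big(x(w_{j-1}),\ n_j\pi-x(\bar w_j)\big),\\
\psi^+(\bar w_j)&=\Psi\big(x(\bar w_j),\ n_j\pi-x(w_{j-1})\big).
\end{aligned} \tag{13}$$

To make the last segment dissociate, we add the equation

$$\xi(w_k)=-\delta/2. \tag{14}$$

These are $2k+1$ equations in $2k+1$ unknowns. By (12) there is an $N$, independent of $k$, such that for $n_j\ge N$ each equation differs by less than $\delta$ from the corresponding equation of the decoupled system

$$\xi(w_0)=0,\qquad \Xi(w_1)=\dots=\Xi(w_k)=0 .$$

The linear homotopy between the two systems has no zero on the boundary of $I\times D^k$. The degree of the decoupled system is a product of odd numbers. Hence (13) and (14) have a solution.

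This solution is a trajectory that comes from the core, roams $k$ times with the prescribed angles, and dissociates. Its crossings of $r=4$ are transversal, its closest approaches are nondegenerate, and its final direction lies strictly between $0$ and $\psi^s$. All nearby trajectories therefore behave in the same way.

Take $I$ and $D$ small and $N$ large. By (12) and convexity of the distance to $\Gamma^o$, each excursion passes as close to $\Gamma^o$ as we wish. From the first such passage onwards, the trajectory either stays close to $\Gamma^o$, $\gamma_h$ or the rotation of $\gamma_h$, or lies outside $\Gamma^o$. It therefore does not meet $\Gamma^i$ again.

The trajectory is inside $\Gamma^a$ when it leaves $\Gamma^i$ and at each closest approach, since $r_*<\rho_a(0)$. It is outside $\Gamma^a$ in the middle of each excursion and when it dissociates. So it crosses $\Gamma^a$ at least $2k+1$ times. This proves (b).

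For a periodic sequence, omit $w_0$ and (14), and impose (13) cyclically. The same degree argument gives a periodic orbit. An arbitrary bi-infinite sequence is a pointwise limit of periodic ones, and compactness of $\overline D^{\,\mathbb Z}$ gives a solution of (13) for it.

The solutions with all $n_j\in\{N,N+1\}$ sweep out a compact invariant set. The map between successive closest approaches has bounded return time and factors onto the full shift on two symbols. The topological entropy is therefore positive, which proves (c).

### F. Absence of roaming at low and high temperature

Let $\beta\ge50$. We show that *from any turning point with $1.6\le r\le4$ and $F\le0$, the trajectory reaches the core before $r=4$ in at least one direction of time.*

By (7), such a point has $1.6<r<3.5$. After reflecting, and reversing time if necessary, we may assume that it lies in the quadrant with $\psi=\pi/2$. By (6) the trajectory reaches the core, the well axis or $r=4$ in finite time. We examine the last two possibilities.

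Let $\Sigma$ be the part of $1.6\le r\le4$ within angle $0.3$ of the well axis. By (2) and (3),

$$hF\ge\frac{1.47\,(294\beta-35)}{4^5}>21\qquad\text{on }\Sigma .$$

In particular, the starting point lies outside $\Sigma$. While the trajectory moves outwards in $\Sigma$ towards the axis, (5) gives $d\psi/d\varphi\ge21$. It therefore turns before $\varphi$ has advanced by $\pi/42<0.1$. After that $\dot r<0$ for as long as it stays in $\Sigma$. Thus

$$\dot r<0\qquad\text{for }\ \tfrac\pi2-0.2\le\varphi\le\tfrac\pi2. \tag{15}$$

Suppose the well axis is reached first, and measure $\theta$ from it. By (9), motion away from the axis can begin only on the axis, and during such motion $d|\chi|/d|\theta|\le-21$. Hence $|\theta|<0.1$ from then on. The trajectory stays in $\Sigma$ and falls to the core.

Suppose instead that $r=4$ is reached within the quadrant. There

$$J\le\bar f(4)\le1.48\,e^{0.462\beta}. \tag{16}$$

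Let $r_p<3.5$ be the radius of the last preceding turning point. For $r\le3.5$ we have $-hF\le1.445\,(47.2\beta+0.31)\le69\beta$. So (5) gives

$$\psi+69\beta\varphi\ge\pi/2$$

between $r_p$ and $r=3.5$. There are two cases.

- If $r_p\ge3.4$, or if $\psi\ge0.17$ at $r=3.4$, then (4) gives $J\ge0.24\,e^{0.628\beta}$ at that point.
- Otherwise $\varphi\ge1.4/(69\beta)$ on $3.4\le r\le3.5$. With (15) this gives $\sin2\varphi\ge0.04/\beta$ there. By (4) and (6), $J$ increases across this interval by at least $0.1\cdot0.173\cdot0.04\,e^{0.628\beta}$.

Since $J$ is positive and increasing, in both cases $J\ge6.9\times10^{-4}e^{0.628\beta}$ at $r=4$. Comparison with (16) gives $e^{0.166\beta}\le2145$. But $e^{0.166\beta}\ge e^{8.3}>4000$. This contradiction proves the claim.

A trajectory that enters $r<4$ and returns to $r=4$ without meeting the core has an innermost point, at which $F\le0$. The claim excludes this.

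A compact invariant set in $r\ge1.6$ also has an innermost point with $F\le0$, so by the claim it lies in $r>4$. Its outermost point has $F\ge0$, so it lies in $A$ and must be $\Gamma^o$. Applying this to limit sets shows that no trajectory can remain in $1.6<r<4$ forever. This proves (d).

Finally, let $\beta\le0.07$. For $r\ge4$, Eq. (2) gives $r^5F\le487.5\beta-34.7<0$. So $r$ has no maximum in the flat region, which proves (e).

## V. Conclusions and Outlook

We have proved that the isokinetic Chesnavich model exhibits roaming from 168 K to 670 K, including the case studied numerically in Refs. [8,9]. Every finite sequence of sufficiently long excursions in one sense of rotation is followed by an open set of dissociating trajectories. As at constant total energy, there are inner, middle and outer periodic orbits.

Roaming is lost for different reasons at high and low temperature. At high temperature the long range attraction cannot turn the atom back. At low temperature a reflection off the high potential leaves the atom, in one direction of time, with too much angular momentum to reach the flat region. Every trajectory that crosses the outer orbit inwards is then captured.

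The thresholds are sufficient conditions and are not claimed to be sharp. The ranges $0.07<\beta<3/4$ and $3<\beta<50$ remain undecided. The constants in (d) and (e) depend on placing the edge of the flat region at 4 Å. We have not estimated $N$, treated itineraries that reverse the sense of rotation, or shown that $\Gamma^i$ is the inner orbit computed in Ref. [8]. Parts (a) and (d) show that the inner and middle orbits cease to exist outside the core somewhere between 168 K and 10 K. Finding where and how this happens is a natural next problem.
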